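\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{The cycles of a random 2-factor\\ of a random regular graph of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the number of cycles in a uniformly random 2-factor of a random $d$-regular graph $G$ on $n$ vertices. Adler and Haber proved a central limit theorem for $X$ given $G$ when $d$ is fixed. We treat every degree $3\le d\le n-1$ and determine the asymptotics of $\E[u^X\mid G]$ in the whole complex plane. This gives $\Prob(X=k\mid G)$ up to a factor $1+o(1)$ for all $k=O(\log n)$, and the conditional mean and variance up to $o(1)$. We also find the conditional distribution of the full list of cycle lengths, both in total variation and with uniform relative error over a large class of lists.
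\end{abstract}

\section{Introduction}
A \emph{2-factor} of a graph is a family of disjoint cycles that together contain all of its vertices. For random regular graphs of fixed degree, Robinson and Wormald \cite{RW} proved Hamiltonicity by small subgraph conditioning. Janson \cite{J} and Robalewska \cite{R} found the limit laws of the numbers of Hamilton cycles and of 2-factors, and Frieze, Jerrum, Molloy, Robinson, and Wormald \cite{F} compared the two numbers in order to sample Hamilton cycles. Kahn, Lubetzky, and Wormald \cite{KLW} obtained the threshold and the limit law for 2-factors whose cycles all have the same length. For growing degree $d=O(n^{1/7}/\log n)$, Gao \cite{Gao} found the limit law of the number of perfect matchings.

Adler and Haber \cite{AH} recently studied the number $X$ of cycles in a uniformly random 2-factor of a random regular graph $G$ of fixed degree. They showed that, given $G$, it is asymptotically normal with variance $(\frac12+o_p(1))\log n$, and they found the limit laws of its centred conditional mean and of $\sqrt n\,\Prob(X=1\mid G)$. Their argument controls $\E[u^X\mid G]$ on a small disk about $u=1$. It needs bounded degree, since it conditions a random pairing on being simple. We remove both restrictions.

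Throughout, $d=d(n)$ is any sequence with $3\le d\le n-1$ and $dn$ even, $G$ is a uniformly random simple $d$-regular graph on $[n]$, and $X_i$ is the number of $i$-cycles of $G$. Conditional probabilities refer to a uniformly random 2-factor of $G$; they may be defined arbitrarily if there is none. Put
\begin{gather*}
I=\{i\ge3:(d-1)^i\le\log n\},\qquad p_i=\frac1{(d-1)^i+(-1)^i},\\
\Phi_G(u)=\prod_{i\in I}\bigl(1+(u-1)p_i\bigr)^{X_i}e^{-(u-1)/(2i)}.
\end{gather*}

The main result (Theorem~\ref{thm:pgf}) is that, uniformly on compact subsets of $\mathbb C$,
\begin{equation}\label{eq:main}
n^{(1-u)/2}\,\E[u^X\mid G]=\frac{\sqrt\pi\,e^{-3(u-1)/4}}{\Gamma(u/2)}\,\Phi_G(u)+o_p(1).
\end{equation}
This is a conditional form of mod-Poisson convergence \cite{KN}. It gives a local limit theorem with relative error $o_p(1)$ for all $1\le k\le K\log n$, for any constant $K$ (Theorem~\ref{thm:local}). It also gives the central limit theorem for every $d$, with the mean and the variance up to $o_p(1)$ (Corollary~\ref{cor:clt}). If $d\to\infty$, however slowly, then $\Phi_G$ may be replaced by $1$.

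Second, we determine the law of the list $\tau$ of cycle lengths (Theorem~\ref{thm:types}). Let $q$ be that law for the complete graph, let $c_i(\tau)$ be the number of cycles of length $i$, and put
\begin{equation}\label{eq:Psi}
\Psi_G(\tau)=\prod_{i\in I}\frac{\Prob\bigl(\mathrm{Bin}(X_i,p_i)=c_i(\tau)\bigm|G\bigr)}{\Prob\bigl(\mathrm{Poisson}(1/(2i))=c_i(\tau)\bigr)}.
\end{equation}
Then $\Prob(\tau\mid G)$ is within $o_p(1)$ of $q(\tau)\Psi_G(\tau)$ in total variation. Moreover, $\Prob(\tau\mid G)/q(\tau)=\Psi_G(\tau)+o_p(1)$ simultaneously for all $\tau$ with at most $n^\varepsilon$ cycles and $c_i(\tau)\le Ke^{\varepsilon i}$ for all $i$. Here $\varepsilon>0$ is an absolute constant, which we do not optimise.

Section~\ref{sec:setup} states the estimates from which these results follow. Section~\ref{sec:ladder} introduces a switching, in the spirit of the path swapping of Gessel and Viennot \cite{GV}, which shows that merging two long cycles hardly changes a normalised count of 2-factors. For small degrees (Section~\ref{sec:small}) we combine it with a second moment computation that uses the overlap decomposition of \cite{R,AH} and the renewal encoding of \cite{KLW}. For large degrees (Section~\ref{sec:large}) we avoid asymptotic enumeration by dividing by a slowly varying version of the number of 2-factors. Section~\ref{sec:final} deduces the theorems, and Appendix~\ref{sec:laplace} contains a Laplace estimate.

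\section{Cycle types and normalised counts}\label{sec:setup}
For a finite multiset $\nu$ of integers at least $3$, write $c_i=c_i(\nu)$ for the multiplicity of $i$, $k(\nu)$ for the number of parts, and $|\nu|$ for their sum. A \emph{type} is such a multiset $\tau$ with $|\tau|=n$. Let $Z(G)$ count the 2-factors of $G$ and $Z_\tau(G)$ those of type $\tau$, so that $q(\tau)=Z_\tau(K_n)/Z(K_n)$. We identify graphs on $[n]$ with their edge sets. Put
\[
\binom\tau\nu=\prod_i\binom{c_i(\tau)}{c_i(\nu)},\quad
P_u(\nu)=\prod_i\frac{(u/(2i))^{c_i}}{c_i!},\quad
h_n(u)=[x^n]\frac{e^{-u(x/2+x^2/4)}}{(1-x)^{u/2}}.
\]
The exponential formula and singularity analysis \cite[Ch.~VI]{FS} give
\begin{align}
\sum_\tau q(\tau)u^{k(\tau)}\binom\tau\nu&=P_u(\nu)\frac{h_{n-|\nu|}(u)}{h_n(1)},\label{eq:expf}\\
h_n(u)&=n^{u/2-1}\Bigl(\frac{e^{-3u/4}}{\Gamma(u/2)}+O(1/n)\Bigr),\label{eq:h}
\end{align}
uniformly for bounded $u$. In particular, for fixed $R>0$ and all $j\ge0$,
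\begin{equation}\label{eq:tail}
\sum_{k(\tau)>j}q(\tau)R^{k(\tau)}\le2^{-j}n^{O(1)}.
\end{equation}

Let $\alpha=10^{-3}$, let $\varepsilon\le\alpha/300$ be a sufficiently small positive absolute constant, and set
\begin{gather*}
\kappa=\lfloor n^\varepsilon\rfloor,\qquad b=\lceil\log^2n\rceil,\qquad\theta=\frac1{d-1},\\
\lambda_i=\frac{(d-1)^i}{2i},\qquad\delta_i=((-1)^i-1)\theta^i,\qquad\mu_i=\lambda_i(1+\delta_i).
\end{gather*}
Let $\mathcal T(K)$ be the set of types with $k(\tau)\le\kappa$ and $c_i(\tau)\le Ke^{\varepsilon i}$ for all $i$. Let $\mathcal N$ be the set of multisets with at most $b$ parts, each at most $b^2$. Implied constants do not depend on $d$, and $n$ is always large.

We shall choose a positive function $T(G)$ and work with
\[
Y_\tau=\frac{Z_\tau(G)}{q(\tau)T(G)},\qquad Y(\nu)=Y_{\nu\cup\{n-|\nu|\}}.
\]
The differences of $Y$ are defined by either of the equivalent relations
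\begin{equation}\label{eq:mobius}
\Delta_\nu=\sum_{\nu'}(-1)^{k(\nu)-k(\nu')}\binom\nu{\nu'}Y(\nu'),\qquad
Y(\nu)=\sum_{\nu'}\binom\nu{\nu'}\Delta_{\nu'}.
\end{equation}

If $(d-1)^{2g-1}=o(n)$, then $(X_3,\dots,X_g)$ is within $o(1)$ in total variation of independent variables $\xi_i\sim\mathrm{Poisson}(\lambda_i)$ \cite{MWW}. We couple so that $\xi_i=X_i$ for all $i\in I$ with probability $1-o(1)$, and write $\Phi$ for $\Phi_G$ with $\xi_i$ in place of $X_i$. With $(x)_c$ the falling factorial, put
\[
Y^*(\nu)=\prod_{i\in I}(1+\delta_i)^{\xi_i}e^{-\lambda_i\delta_i}\frac{(\xi_i)_{c_i}}{\mu_i^{c_i}},\qquad
W=\prod_{i\in I}\bigl(1+(-\theta)^i\bigr)^{\xi_i}e^{-\lambda_i(-\theta)^i},
\]
and let $\Delta^*_\nu$ be the differences of $Y^*$.

\begin{lemma}\label{lem:limit}
We have $\E Y^*(\nu)=1$ and $\E Y^*(\nu)^2=\prod_{i\in I}v_i$, where
\[
v_i=e^{\lambda_i\delta_i^2}\sum_j\binom{c_i}j^2j!\,\lambda_i^{-j}(1+\delta_i)^{2c_i-2j}\ge1.
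\]
Moreover,
\begin{equation}\label{eq:star}
\E|\Delta^*_\nu|\le2\prod_i\sqrt{c_i!}\,(4/\lambda_i)^{c_i/2},\qquad
\sum_\nu P_u(\nu)\Delta^*_\nu=W\Phi(u).
\end{equation}
Finally, $\log W$ and $\log\Phi(u)$ are $O_p(1)$, uniformly for bounded $u$ with $\operatorname{Re}u\ge0$, and they are $o_p(1)$ if $d\to\infty$.
\end{lemma}

\begin{proof}
As $c_i$ varies, the $i$th factor of $Y^*$ has exponential generating function $E(s)=(1+\delta_i)^{\xi_i}e^{-\lambda_i\delta_i}(1+s/\mu_i)^{\xi_i}$, and its differences have exponential generating function $e^{-s}E(s)$. Taking $s=u/(2i)$ gives the identity in \eqref{eq:star}. The moments follow from $\E E(s)=e^s$ and
\[
\E E(s)E(t)=\exp\bigl(\lambda_i\delta_i^2+(1+\delta_i)(s+t)+st/\lambda_i\bigr).
\]
For the differences, $1+\delta_i$ is replaced by $\delta_i$ in the sum defining $v_i$, and $\Delta^*_\nu=0$ if $\nu$ has a part outside $I$. The bound in \eqref{eq:star} now follows from $\delta_i^2\le1/\lambda_i$ and
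\begin{equation}\label{eq:Cd}
\prod_{i\ge3}e^{\lambda_i\delta_i^2}=\frac d{d-2}\,e^{-2\theta}.
\end{equation}
For the last assertion, expand the logarithms, using $p_i=\theta^i+O(\theta^{2i})$ and $p_i\le\frac17$. The sums $\sum_{i\in I}(\xi_i-\lambda_i)(\pm\theta)^i$ have variance $O(\theta^3)$, and $\sum_{i\in I}\xi_i\theta^{2i}$ has mean $O(\theta^3)$.
\end{proof}

\begin{proposition}\label{prop:main}
One can choose $T$ so that the following hold for every fixed $K\ge1$.
\begin{enumerate}
\item[(a)] $\E Y_\tau\le2^{1+k(\tau)/\kappa}$ for every type $\tau$.
\item[(b)] $\max_{\tau\in\mathcal T(K)}|Y_\tau-Y^*(\tau)|=o_p(1)$.
\item[(c)] $\sum_{\nu\in\mathcal N}P_K(\nu)\,\E|\Delta_\nu-\Delta^*_\nu|=o(1)$.
\item[(d)] Uniformly for $k(\tau)\le b$, we have $\E|Y_\tau-Y(\tau^\flat)|\le n^{-\omega(1)}$, where $\tau^\flat$ consists of the parts of $\tau$ that are at most $b^2$.
\end{enumerate}
\end{proposition}

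We prove this for $d\le n^\alpha$ in Section~\ref{sec:small} and for $d>n^\alpha$ in Section~\ref{sec:large}. Passing to subsequences gives the general case.

\section{A switching that merges cycles}\label{sec:ladder}
Let $C_0,\dots,C_h$ be distinct cycles of a 2-regular graph $F$ on $[n]$. A \emph{ladder} for $C_t$ consists of a path $x_0\cdots x_\ell$ in $C_t$ and a path $y_0\cdots y_\ell$ in $C_0$. Fix vertex-disjoint ladders for $t=1,\dots,h$. For $A\subseteq[h]$, form $F^A$ by replacing $x_{\ell-1}x_\ell$ and $y_{\ell-1}y_\ell$ with $x_{\ell-1}y_\ell$ and $y_{\ell-1}x_\ell$ in the ladder of each $t\in A$. This merges these cycles into $C_0$. Let $\tau_A$ be the type of $F^A$. For $1\le j<\ell$, the $j$th \emph{site} of a ladder has two \emph{rails} $x_{j-1}x_j$, $y_{j-1}y_j$ and two \emph{diagonals} $x_{j-1}y_j$, $y_{j-1}x_j$.

Fix a type $\tau'$. A \emph{configuration} $(A,\phi,G,F')$ consists of $A\subseteq[h]$, a $d$-regular graph $G$, a permutation $\phi$ with $\phi F^A\subseteq G$, and a 2-factor $F'$ of $G$ of type $\tau'$. Give it sign $(-1)^{|A|}$ and weight $Z(K_n)\Prob(G)/(n!\,q(\tau')T(G)^2)$. There are $n!\,Z_{\tau_A}(G)/Z_{\tau_A}(K_n)$ choices of $\phi$, so the signed sum of the weights is
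\begin{equation}\label{eq:signed}
\sum_A(-1)^{|A|}\,\E[Y_{\tau_A}Y_{\tau'}].
\end{equation}
We transport sites to $G$ by $\phi$. A site is \emph{switchable} if neither rail is in $F'$ and neither diagonal is in $G$. It is \emph{crossed} if both diagonals are in $G$.

To \emph{switch} the $j$th site of ladder $t$, which must be of one of these kinds, exchange $\phi(x_i)$ and $\phi(y_i)$ for $j\le i<\ell$ and replace $A$ by $A\triangle\{t\}$. If the site is switchable, also replace its rails by its diagonals in $G$. The factor $F'$ is left alone.

\begin{lemma}\label{lem:switch}
Each switch is a sign-reversing involution on the configurations where it is defined. Switches commute, and they preserve the sets of switchable and of crossed sites.
\end{lemma}

\begin{proof}
The image of the 2-regular graph changes only at the switched site, where it now uses the former diagonals. These lie in the new graph, which is $d$-regular and contains $F'$. If the site was switchable, the former diagonals were outside $G$, hence outside $F'$, and the former rails have been deleted. So it remains switchable. A crossed site plainly remains crossed. The rails and diagonals of every other site keep their images and their membership in $G$. Finally, the sets $\{\phi(x_i),\phi(y_i)\}$ never change, so the order of two switches is immaterial.
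\end{proof}

\section{Small degrees}\label{sec:small}
In this section $d\le n^\alpha$, $r=d-2$, and $M(2j)=(2j)!/(j!\,2^j)$. For a multigraph $H$ on $[n]$ put $g_v=d-\deg_Hv$, $D=\sum_vg_v$, and
\[
w(H)=\frac{M(D)}{M(dn)}\prod_v(d)_{\deg_Hv},
\]
with $w(H)=0$ if some $g_v<0$. Let $H$ be simple, with maximum degree at most $5$. McKay's enumeration of graphs with given degrees and forbidden edges \cite[Theorem~4.6]{McK} shows that $\Prob(H\subseteq G)=w(H)\Xi(H)$, where for $D\ge dn/10$
\begin{equation}\label{eq:mckay}
\begin{gathered}
\log\Xi(H)=\frac{d^2-1}4-A_1-A_1^2-A_2+O(d^3/n),\\
A_1=\frac1{2D}\sum_v(g_v)_2,\qquad A_2=\frac1D\sum_{uv\in H}g_ug_v.
\end{gathered}
\end{equation}
For any $D$ we have $\Xi(H)\le e^{d^2}$, because at most $M(D)/\prod_vg_v!$ graphs have degrees $(g_v)$. All 2-regular graphs have the same value $w_0$ of $w$, and $\Xi=e+o(1)$ for them. We take the constant $T=ew_0Z(K_n)$. Then $\E Y_\tau=1+o(1)$ uniformly in $\tau$, which is Proposition~\ref{prop:main}(a).

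\subsection{The overlap of two 2-factors}
Let $F,F'$ be 2-regular graphs on $[n]$ of types $\tau,\tau'$, each with at most $\kappa$ cycles. An \emph{overlap} is a pair $(\pi,S)$ of a permutation $\pi$ and a spanning subgraph $S\subseteq F\cap\pi F'$. It is \emph{maximal} if equality holds. Its \emph{mass} is $w(H)/(n!\,w_0^2)$, where the multigraph $H$ is the sum of $F$ and $\pi F'$ with the two copies of $S$ identified. By symmetry,
\begin{equation}\label{eq:second}
\E[Y_\tau Y_{\tau'}]=e^{-2}\sum_{(\pi,S)\text{ maximal}}\operatorname{mass}(\pi,S)\,\Xi(F\cup\pi F').
\end{equation}

Suppose that $S$ has $m_j$ path components with $j\ge1$ vertices, and put $N=\sum m_j$ and $n'=\sum jm_j$. The remaining $n-n'$ vertices lie on cycles of $S$, and $D=rn-2N$. Define
\[
f(z)=\sum_jf_jz^j=\frac{z(d-3+z)}{d-1-z},\qquad
B_N=\frac{N!\,r^NM(rn-2N)M(dn)}{d^n\,n!\,M(rn)^2}.
\]
Thus $f_1=(d-3)\theta$ and $f_j=2r\theta^j$ for $j\ge2$. This probability distribution has mean $d/r$ and variance $2/r$.

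Fix $S$, $S'=\pi^{-1}S$, and the restriction $\iota$ of $\pi$ to the cycles of $S'$. There remain $2^{N-m_1}\prod m_j!$ choices of $\pi$. Since
\[
\prod_v(d)_{4-\deg_Sv}=(d(d-1))^n\,r^{2N}\bigl((d-3)/r\bigr)^{m_1},
\]
their total mass is
\begin{equation}\label{eq:mass}
\mathsf m(S)\,B_N\,\frac{\prod_jm_j!}{N!},\qquad\text{where}\quad
\mathsf m(S)=\theta^{n-n'}\prod_jf_j^{m_j}.
\end{equation}

Order, root, and orient the cycles of $F$. The \emph{word} of $S$ lists the numbers of vertices of its paths, cycle by cycle, beginning each cycle with the path through the root. Once the cycles of $S$ are specified, a word $J$ arises from $\Omega(J)$ subgraphs $S$. Here $\Omega(J)=0$ unless $J$ splits into consecutive blocks whose sums are the lengths of the other cycles of $F$, and in that case $\Omega(J)$ is the product of the first letters of the blocks. Define $\Omega'$ likewise for $F'$. By \eqref{eq:mass}, the total mass of all overlaps is
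\begin{equation}\label{eq:total}
\sum_\iota\theta^{n-n'}\sum_NB_N\,\E\bigl[\Omega(J)\Omega'(J');\ \Sigma_N=n'\bigr].
\end{equation}
Here $\iota$ runs over the isomorphisms from a union of cycles of $F'$ to a union of cycles of $F$. The word $J$ has $N$ independent letters of law $f$, with sum $\Sigma_N$, and $J'$ is a uniformly random rearrangement of $J$.

\begin{lemma}\label{lem:laplace}
Call $(N,n')$ \emph{central} if $|N-rn/d|\le n^{0.51}$ and $0\le n-n'\le n^{0.03}$. With $y=(dN/r-n)/\sqrt n$, uniformly over central pairs,
\[
B_N\sim\sqrt{r/d}\;e^{y^2/2},\qquad
\Prob(\Sigma_N=n')\sim\sqrt{\frac d{4\pi n}}\;e^{-dy^2/4}.
\]
For all other pairs with $n'\le n$, we have $\theta^{n-n'}B_N\Prob(\Sigma_N=n')\le\exp(-cn^{0.02})$, with an absolute constant $c>0$.
\end{lemma}

The proof is in Appendix~\ref{sec:laplace}. Since $d\ge3$, summing over central $N$ gives
\begin{equation}\label{eq:sums}
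\sum_NB_N\Prob(\Sigma_N=n')\sim\frac rd,\qquad
\sum_NB_N^{5/4}\Prob(\Sigma_N=n')=O(1).
\end{equation}

Call a word \emph{typical} if its letters are at most $n^{0.04}$ and, for all $j,j'$, the number of consecutive occurrences of $j,j'$ is within $n^{0.52}$ of $Nf_jf_{j'}$. Call an overlap typical if $(N,n')$ is central and both words are typical. By Azuma's inequality, $J$ or $J'$ is atypical with probability at most $\exp(-cn^{0.04})$. Central values of $B_N$ are $\exp(O(n^{0.02}))$, while $\Omega$, $\Omega'$, and the number of choices of $\iota$ are $n^{O(\kappa)}$. Hence
\begin{equation}\label{eq:atypical}
e^{d^2}\cdot(\text{total mass of the atypical overlaps})\le\exp(-3n^{0.01}).
\end{equation}

For a typical maximal overlap we can evaluate \eqref{eq:mckay}. We have $g_v=r-2+\deg_Sv$ and $D=rN+O(dn^{0.51})$. For a path whose number of vertices has law $f$, summing geometric series shows that $\sum_v(g_v)_2$ has mean $\theta r(r-1)^2$, the sum of $g_ug_v$ over its edges has mean $2\theta^2r^3$, and the value of $g$ at an end has mean $\theta r(r-1)$. The $2N$ edges outside $S$ join consecutive paths of the two words, with $O(\kappa)$ exceptions. So, up to errors $O(d^2n^{-1/3})$,
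\[
A_1=\frac{\theta(r-1)^2}2,\qquad
A_3:=\frac1D\sum_{uv\in S}g_ug_v=2\theta^2r^2,\qquad
A_2=A_3+2\theta^2r(r-1)^2.
\]
Substitution in \eqref{eq:mckay} yields
\begin{equation}\label{eq:Xi}
\log\Xi(F\cup\pi F')=2-2\theta+A_3+o(1)=O(1).
\end{equation}

\subsection{Boundedly many short cycles}
\begin{lemma}\label{lem:ssc}
For every fixed $\nu$, we have $\E|Y(\nu)-Y^*(\nu)|\to0$.
\end{lemma}

\begin{proof}
\textit{The second moment.} Take $\tau=\tau'=\nu\cup\{n-|\nu|\}$ and list the long cycle last. Condition on the multiset of letters of a typical word. Then $J$ and $J'$ are independent, and any bounded number of their initial letters are within $o(1)$ in total variation of independent samples from $f$. Given these, the next letter has mean $(1+o(1))d/r$. For independent samples, a block of sum $\ell$ contributes the factor
\[
[z^\ell]\frac{zf'(z)}{1-f(z)}=1+\delta_\ell,\qquad\text{because}\quad
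1-f(z)=\frac{(1-z)(1+\theta z)}{1-\theta z}.
\]
Thus $\Omega$ and $\Omega'$ each have conditional mean $(1+o(1))(d/r)\prod(1+\delta_\ell)$, the product being over the short cycles that are not shared. There are $\binom{c_i}j^2j!\,(2i)^j$ ways to share $j$ cycles of length $i$, and $2i\theta^i=1/\lambda_i$. By \eqref{eq:total}--\eqref{eq:atypical}, the total mass of all overlaps is
\[
(1+o(1))\,\frac dr\prod_{i\ge3}v_ie^{-\lambda_i\delta_i^2}.
\]

Now let $(\pi,S)$ be typical and maximal. Deleting a matching from $S$ multiplies the mass by at least the product of $g_ug_v/D$ over its edges. These factors are $o(1)$, their sum over $S$ is $A_3=O(1)$, and each edge of $S$ meets at most two others. So the overlaps with this $\pi$ have total mass at least $(e^{A_3}-o(1))\operatorname{mass}(\pi,S)$. Together with \eqref{eq:second}, \eqref{eq:Xi}, and \eqref{eq:Cd}, this gives
\begin{equation}\label{eq:upper}
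\E Y(\nu)^2\le\prod_{i\ge3}v_i+o(1).
\end{equation}

\textit{Small subgraph conditioning.} We may assume that $d\to\infty$ or that $d$ is fixed. In the first case the product in \eqref{eq:upper} tends to $1$, so $Y(\nu)$ and $Y^*(\nu)$ both tend to $1$ in $L^2$.

Let $d$ be fixed. In the union of a Hamilton cycle and a random $r$-regular pairing, the numbers of $i$-cycles, $i\ge1$, converge to independent Poisson variables with means $\mu_i$ \cite{F,J}. Change $O(1)$ edges of the Hamilton cycle to obtain a graph $F$ of type $\tau$. A given vertex lies on a cycle of bounded length that uses a pairing edge with probability $O(1/n)$. So with high probability the change adds $c_i$ to the number of $i$-cycles. Conditioning on simplicity, we see that given $F\subseteq G$ the variables $X_i-c_i$, $i\ge3$, converge to independent $\mathrm{Poisson}(\mu_i)$ variables.

The $i$th factor of $Y^*(\nu)$ is the density of $c_i+\mathrm{Poisson}(\mu_i)$ with respect to $\mathrm{Poisson}(\lambda_i)$. Hence, for fixed $L$, the variable $Y_L=\E[Y(\nu)\mid X_3,\dots,X_L]$ differs by $o_p(1)$ from the product $Y^*_L$ of the factors with $i\le L$. By Fatou's lemma, $\liminf\E Y_L^2\ge\prod_{i=3}^Lv_i$. By \eqref{eq:upper} and orthogonality, both $\E(Y(\nu)-Y_L)^2$ and $\E(Y^*(\nu)-Y_L^*)^2$ are at most $\prod_{i\ge3}v_i-\prod_{i=3}^Lv_i+o(1)$. Letting $L\to\infty$ gives convergence in probability. The second moments are bounded, so the convergence holds in $L^1$.
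\end{proof}

\subsection{Exponential decay of the differences}
Call $\nu$ \emph{admissible} if $k(\nu)<\kappa$ and $n-|\nu|\ge n/\kappa$.

\begin{lemma}\label{lem:decay}
There are absolute constants $C,\beta>0$, not depending on $\varepsilon$, such that every admissible $\nu$ satisfies
\[
\E|\Delta_\nu|\le C\prod_i\sqrt{c_i!}\,\bigl(Ce^{-\beta\min(i,\kappa)}\bigr)^{c_i}+\exp(-n^{0.01}).
\]
\end{lemma}

\begin{proof}
Let $\nu=\{\nu_1,\dots,\nu_h\}$. In Section~\ref{sec:ladder} take $|C_t|=\nu_t$ and $|C_0|=n-|\nu|$, and give each path of the $t$th ladder $\min(\nu_t,\kappa)$ vertices. Then $\Delta_\nu=\sum_A(-1)^{|A|}Y_{\tau_A}$. As $T$ is constant, switching the first switchable site cancels all configurations that have one. By \eqref{eq:signed}, $\E\Delta_\nu^2\le4^h\max_{A,A'}V$, where
\[
V=\frac1{e^2n!\,w_0^2}\sum_\pi\Prob\bigl(F^A\cup\pi F^{A'}\subseteq G,\text{ no site is switchable}\bigr).
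\]
Here we have used symmetry to make $\phi$ the identity. We classify $\pi$ by its maximal overlap $(\pi,S)$. Atypical overlaps are covered by \eqref{eq:atypical}.

\textit{Open sites.} In a ladder whose paths have $\ell$ edges, mark the sites $j=10,20,\dots$ with $j\le\ell-5$. The number of marked sites is $L\ge\sum_t(\min(\nu_t,\kappa)/10-2)$. The \emph{window} of a marked rail consists of the five consecutive edges centred at it. For $d\ge4$ a window is \emph{open} if none of its edges is in $S$. For $d=3$ it is open if just the second and fourth are. Let $s(S)$ count the marked sites with both windows open.

The vertices of these sites lie in distinct paths of $S$, which have one vertex if $d\ge4$ and two if $d=3$. A typical $S$ has at least $n/10$ paths of that size. The rails of these sites are outside $\pi F^{A'}$. So if none is switchable, each has a diagonal in $G$. Choose that diagonal, and whether it lies in $\pi F^{A'}$, in one of $4^{s(S)}$ ways.

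Fix $S,S',\iota$ and expose a uniform compatible $\pi$ one path at a time. Each chosen diagonal lies in $\pi F^{A'}$ with conditional probability $O(1/n)$. Each chosen diagonal outside $\pi F^{A'}$, when added to $F^A\cup\pi F^{A'}$, multiplies $w$ by $O(d/n)$. There are at most $\kappa^2$ of these, so $\Xi$ remains bounded by \eqref{eq:mckay} and \eqref{eq:Xi}. Thus a typical triple $(S,S',\iota)$ contributes to $V$ at most $O(2^{-s(S)})$ times the mass \eqref{eq:mass}.

\textit{Summing over overlaps.} For central $(N,n')$ the cycle containing $C_0$ is not shared. Listing it first shows that the average of $\Omega$ or $\Omega'$ over the rearrangements of a word is at most $(n'/N)\prod_t\nu_t\le4\prod_t\nu_t$. Given $S$, there are at most $\prod_ic_i!\,(2i)^{c_i}$ choices of $\iota$. So the typical part of $V$ is at most
\[
O(1)\prod_ic_i!\,(2i^2)^{c_i}\sum_{S\text{ central}}\mathsf m(S)B_N2^{-s(S)}.
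\]
The same bound on $\Omega$, with \eqref{eq:sums}, gives $\sum_{S\text{ central}}\mathsf m(S)B_N^{5/4}=O(2^h\prod_t\nu_t)$. We claim that
\begin{equation}\label{eq:chain}
\sum_{S\subseteq F^A}\mathsf m(S)2^{-s(S)}\le2^{h+1}\bigl(1-\tfrac12\,3^{-10}\bigr)^L.
\end{equation}
H\"older's inequality with exponents $5/4$ and $5$ then yields
\[
\E\Delta_\nu^2\le C^{h+1}\bigl(1-\tfrac12\,3^{-10}\bigr)^{L/5}\prod_ic_i!\,i^{3c_i}+\exp(-2n^{0.01}).
\]
This proves the lemma, since $\log n=o(\kappa)$ lets us absorb the powers of $i$.

\textit{Proof of the claim.} Say that an edge is \emph{in} or \emph{out} according as it belongs to $S$ or not. Consider the Markov chain that moves from out to in with probability $2\theta$ and from in to in with probability $\theta$. Then $\mathsf m(S)$ is the product of the transition probabilities around the cycles of $F^A$. Distinct windows are separated by at least five edges. On each cycle, start at the first edge of such a gap, or anywhere if there is no window, and discard the transition back to the starting edge. This bounds $\mathsf m$ by a sum of at most $2^{h+1}$ probability measures, one for each choice of starting states. Under each of them a window is open with probability at least $3^{-5}$, whatever happened in the earlier windows. The open windows therefore dominate independent trials, and \eqref{eq:chain} follows.
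\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} for $d\le n^\alpha$]
Part (a) was noted above. We may assume $\beta\le\frac14$, so that by \eqref{eq:star} the bound of Lemma~\ref{lem:decay} also holds for $\Delta^*_\nu$. Choose $\varepsilon\le\beta/2$ and put $t_i=Ke^{\varepsilon\min(i,\kappa)}$. We claim that
\begin{equation}\label{eq:dom}
\sum_{\nu\text{ admissible}}\E|\Delta_\nu-\Delta^*_\nu|\prod_i\frac{t_i^{c_i}}{c_i!}\longrightarrow0.
\end{equation}
The additive error in Lemma~\ref{lem:decay} contributes $\exp(O(\kappa^2)-n^{0.01})$. The rest of each term is $O\bigl(\prod_i(CKe^{-\beta\min(i,\kappa)/2})^{c_i}/\sqrt{c_i!}\bigr)$. Multisets with a part exceeding $\kappa$ thus contribute $O(ne^{-\beta\kappa/2})$. The others are dominated by a convergent series independent of $n$, and each fixed term tends to zero by Lemma~\ref{lem:ssc}. This proves \eqref{eq:dom}, and hence (c).

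For $\tau\in\mathcal T(K)$, remove a largest part and expand by \eqref{eq:mobius}. Only admissible multisets occur, and $c_i(\tau)\le t_i$. So \eqref{eq:dom} gives (b). For $k(\tau)\le b$, the same expansion writes $Y_\tau-Y(\tau^\flat)$ as a sum of at most $2^b$ differences, each with a part exceeding $b^2$. Its $L^1$ norm is at most $\exp(O(b\log b)-\beta b^2)$, which is (d).
\end{proof}

\section{Large degrees}\label{sec:large}
In this section $d>n^\alpha$, so $I$ is empty and $Y^*=1$. Put
\[
p=\frac d{n-1},\qquad m=\lfloor n^{\alpha/100}\rfloor,\qquad\eta=m^{-4}.
\]
Then $d\ge m^{100}$ and $\kappa\le m^{1/2}$. Let $U$ be the $n\times n$ matrix with all entries $1/n$, and let $\varrho(G)=\|A_G-dU\|$, where $A_G$ is the adjacency matrix. A $d$-regular graph is \emph{good} if $\varrho\le d^{2/3}$ and \emph{very good} if $\varrho\le\frac12d^{2/3}$.

\subsection{A slowly varying normalisation}
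\begin{lemma}\label{lem:spec}
We have $\Prob(\varrho(G)>n^{0.6})\le\exp(-n^{1.1})$, and $G$ is very good with probability at least $1-n^{-\omega(1)}$.
\end{lemma}

\begin{proof}
Moving a unit of degree from $u$ to $v$, when $\deg u\ge\deg v+2$, does not decrease the number of graphs with given degrees. Indeed, the vertices adjacent to exactly one of $u,v$ can be redistributed between them, and binomial coefficients are unimodal. So the binomial random graph of density $p$ is $d$-regular with probability at least $n^{-n-2}$. For that graph, Hoeffding's inequality on a $\frac14$-net of the sphere gives $\Prob(\|A-\E A\|>t)\le2\cdot9^ne^{-t^2/4}$, and $\|\E A-dU\|\le1$. This proves the first assertion, and the second for $d>n/2$. For $n^\alpha\le d\le n/2$ and every fixed $K$, Tikhomirov and Youssef \cite[Theorem~A]{TY} proved that $\varrho(G)=O_K(\sqrt d)$ with probability at least $1-n^{-K}$.
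\end{proof}

We next switch along alternating cycles of bounded length, as Granet and Joos \cite{GJ} do for perfect matchings in dense expanders.

\begin{lemma}\label{lem:paths}
There is a constant $\ell$ with the following property. Let $P,Q$ be symmetric nonnegative matrices with zero diagonal and row sums $1+O(\eta)$, such that $\|P-U\|=O(\eta)$. For $u\ne v$, weight the paths of length $2\ell+1$ from $u$ to $v$ by multiplying entries of $P$ and $Q$ alternately. The total weight is $(1+O(\eta))/n$ if $P$ comes first, and $(1+O(\eta+\max Q_{xy}))/n$ if $Q$ comes first.
\end{lemma}

\begin{proof}
Write $P=U+E$ in an alternating product of sufficiently large bounded length. The term without $U$ has norm $O(\eta/n)$. The term without $E$ has entries $(1+O(\eta))/n$. Every other term has entries $O(\eta/n)$, since $E\mathbf1=O(\eta)$ and $Q\mathbf1=\mathbf1+O(\eta)$ coordinatewise, and all absolute row sums are bounded. So the product has entries $(1+O(\eta))/n$.

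It remains to discard walks that repeat a vertex. For two given positions these have weight $\sum_xL_{ux}C_{xx}R_{xv}$, where $LCR$ is the whole product and $C$ contains a factor $P$. The entries of $P$ are $O(\eta)$, and so are those of $C$. For large $\ell$, one of $L,C,R$ has entries $O(1/n)$. If it is $L$ or $R$, the sum is $O(\eta/n)$. If it is $C$, the sum is $O((LR)_{uv}/n)$. This suffices, as $LR$ contains the first or the last factor of the product.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $G^-$ be obtained from a good graph by deleting a subgraph of maximum degree at most $4$. For any edge set $S$ disjoint from $G^-$, at most $\eta^{|S|}Z(G^-)$ of the 2-regular graphs $F$ on $[n]$ satisfy $F\setminus G^-=S$.
\end{lemma}

\begin{proof}
We may assume that $S$ has maximum degree at most $2$. Give weight $1$ to the edges of $G^-$ and weight $t=2/\eta$ to those of $S$, and weight 2-factors multiplicatively. For $e=uv\in S$, let $Z_1$ and $Z_0$ be the total weights of the 2-factors with and without $e$.

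Exchange edges along the alternating cycles of length $2\ell+2$ through $e$. For each 2-factor $F$, apply Lemma~\ref{lem:paths} with $Q=A_F/2$ and with $dP$ the weighted adjacency matrix of the edges outside $F$. Double counting gives
\[
Z_1\,d^{\ell+1}2^\ell(1+O(\eta))/n=Z_0\,t\,d^\ell2^{\ell+1}\,O(1/n).
\]
Hence $Z_1\le Z_0$. Deleting the edges of $S$ in turn shows that the total weight is at most $2^{|S|}Z(G^-)$. Each $F$ in the statement has weight $t^{|S|}$.
\end{proof}

Let $G_0$ be good. Summing over $S$ shows that every graph $G'$ on $[n]$ satisfies $Z(G')\le e^{\eta|G'\setminus G_0|}Z(G_0)$. In particular $Z(G_0)\ge1$. With $G'$ running over the $d$-regular graphs, define
\[
T(G)=\max\Bigl\{1,\ \max_{G'}Z(G')e^{-\eta|G'\setminus G|}\Bigr\}.
\]
Then $T$ is invariant under isomorphism, $Z\le T\le n!$, and $T=Z$ on good graphs. Moreover, $\log T$ is $\eta$-Lipschitz for the metric $|G\setminus G'|$.

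\subsection{Subgraph probabilities under a slowly varying weight}
Call a positive function $\chi$ on the $d$-regular graphs \emph{$\zeta$-smooth} if $\log\chi$ is $\zeta$-Lipschitz and $\max\chi/\min\chi\le\exp(n^{1.05})$. Write $\Pi(H)=\E[\chi(G);H\subseteq G]$.

\begin{lemma}\label{lem:edge}
Let $\chi$ be $\zeta$-smooth, where $\eta\le\zeta\le\zeta_0$ for a small absolute constant $\zeta_0$. If $e\notin H$ and $H+e$ has maximum degree at most $2m$, then
\[
\Pi(H+e)=(1+O(\zeta))\,p\,\Pi(H).
\]
\end{lemma}

\begin{proof}
We may assume $\bar d=n-1-d\ge1$. By induction on $|H|$, we have $\Pi(H)\ge(p/2)^{|H|}\min\chi\ge\exp(-2n^{1.05})\max\chi$. By Lemma~\ref{lem:spec}, graphs with $\varrho>n^{0.6}$ therefore contribute a negligible amount to the count below.

For any other $G\supseteq H$, consider the matrices $A_{G\setminus H}/d$ and $A_{K_n\setminus G}/\bar d$. Lemma~\ref{lem:paths} applies, with $P$ the one that has the larger denominator. Exchange edges of $G\setminus H$ and non-edges along the alternating cycles of length $2\ell+2$ through $e$. This preserves the degrees and changes $\chi$ by a factor $1+O(\zeta)$. Double counting gives
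\[
\bar d\,\bigl(1+O(\zeta+1/\bar d)\bigr)\Pi(H+e)=d\,\bigl(\Pi(H)-\Pi(H+e)\bigr)+O(\zeta d)\Pi(H).
\]
Since $d+\bar d=n-1$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:share}
Let $\chi$ be $2m^{-2}$-smooth, let $H$ have maximum degree at most $2m-2$, and let $F$ be 2-regular on $[n]$ with at most $\kappa$ cycles. Choose a permutation $\pi$ with probability proportional to $\Pi(H\cup\pi F)$. Then each $e\in H$ lies in $\pi F$ with probability at most $d^{-1/2}$.
\end{lemma}

\begin{proof}
Put $s(\pi)=|H\cap\pi F|$. By Lemma~\ref{lem:edge}, the probability of $\pi$ is at most $e^{O(n)}p^{-s(\pi)}/n!$. The graph $H$ has at most $(2m)^n$ subgraphs of maximum degree at most $2$. One with $s$ edges has $n-s$ path components, so it lies in $\pi F$ for at most $(2n)^{n-s+\kappa}$ permutations. Hence
\[
\Prob(s(\pi)\ge n/10)\le e^{O(n)}(2m)^nd^{-n/10}\le e^{-n}.
\]

Now suppose that $s(\pi)<n/10$ and that a given path or cycle $C$ with $i$ edges is a component of $H\cap\pi F$. Let $v_1,\dots,v_i$ be its vertices, omitting one end if it is a path. Exchange these, in $\pi F$, with $i$ distinct vertices that are isolated in $H\cap\pi F$. There are at least $(0.7n)^i$ ways to do so. At most $i$ common edges are lost, so by Lemma~\ref{lem:edge} the new permutation $\pi'$ is at least $((1-o(1))p)^i$ times as likely as $\pi$.

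Conversely, $\pi$ is determined by $\pi'$ and the position in $\pi'F$ of the displaced copy of $C$. There are at most $2i\kappa$ positions for a cycle. For a path there are at most two, as one end stayed fixed. So the event under consideration has probability at most $2i\kappa(d/2)^{-i}$. At most $(i+1)(2m)^i$ choices of $C$ contain $e$, and the sum over $i\ge1$ is $O(m\kappa/d)$.
\end{proof}

Let $Y_\tau^e$ be the contribution to $Y_\tau$ of the 2-factors containing $e$.

\begin{lemma}\label{lem:moments}
Let $f$ be an isomorphism-invariant $m^{-2}$-smooth function with $1\le f\le e^m$, and let $\E_f$ denote expectation for the law of $G$ reweighted by $f$. For every type $\tau$,
\begin{equation}\label{eq:first}
\E_fY_\tau=e^{O((k(\tau)+\kappa)/m^2)}\,\E_f[Z/T].
\end{equation}
If $k(\tau)\le\kappa$ and $1\le s\le m$, then
\begin{equation}\label{eq:high}
\E_fY_\tau^s\le1+O(s\kappa/m^2),\qquad
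\E_f\sum_e(Y_\tau^e)^m\le2nd^{-(m-1)/2}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\chi=fT^{-s}/\E f$, which is $2m^{-2}$-smooth. Let $F_j$ have type $\tau_j$, and let the $\pi_j$ be independent uniform permutations. By invariance,
\begin{equation}\label{eq:replica}
\E_f[Y_{\tau_1}\cdots Y_{\tau_s}]=Z(K_n)^s\,\E_\pi\Pi(F_1\cup\pi_2F_2\cup\dots\cup\pi_sF_s).
\end{equation}
Deleting $k(\tau_1)$ edges and then adding as many turns $F_1$ into a Hamilton cycle. For $s=1$, Lemma~\ref{lem:edge} therefore gives $\E_fY_\tau=e^{O(k(\tau)/m^2)}\E_fY_{\{n\}}$. Since $\sum_\tau q(\tau)Y_\tau=Z/T$, this and \eqref{eq:tail} prove \eqref{eq:first}.

Suppose next that all the types have at most $\kappa$ parts, and allow $F_1$ in \eqref{eq:replica} to be any graph of maximum degree at most $2$. Fix $e\in F_1$. By Lemma~\ref{lem:share}, the terms in which $e$ also lies in some $\pi_jF_j$ make up a proportion at most $md^{-1/2}$ of the total. Deleting $e$ from $F_1$ leaves these terms unchanged and multiplies the others by $(1+O(m^{-2}))/p$. As $p\le1$, it multiplies the total by $(1+O(m^{-2}))/p$. Converting the factors to Hamilton cycles in turn gives
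\[
\E_f[Y_{\tau_1}\cdots Y_{\tau_s}]=e^{O(s\kappa/m^2)}\,\E_fY_{\{n\}}^s.
\]
Multiply by $\prod_jq(\tau_j)$ and sum. The left side is then at most $\E_f(Z/T)^s\le1$, so \eqref{eq:tail} gives the first bound in \eqref{eq:high}. For the second, restrict \eqref{eq:replica} to the terms in which a given $e\in F_1$ lies in every $\pi_jF_j$, and apply Lemma~\ref{lem:share} to $\pi_2,\dots,\pi_m$ in turn.
\end{proof}

Taking $f=1$ and using Lemma~\ref{lem:spec} proves Proposition~\ref{prop:main}(a). It also gives
\begin{equation}\label{eq:var}
\E(Y_\tau-1)^2=O(\kappa/m^2)\qquad(k(\tau)\le\kappa).
\end{equation}

\subsection{Uniform concentration and the merging of long cycles}
\begin{lemma}\label{lem:uniform}
Let $\delta=m^{-1/3}$. With probability $1-o(1)$, we have $|Y_\tau-1|\le\delta$ for all $\tau$ with $k(\tau)\le\kappa$.
\end{lemma}

\begin{proof}
There are $\exp(O(m^{1/2}\log n))$ such types. By \eqref{eq:high}, $\Prob(Y_\tau>1+\delta)\le2(1+\delta)^{-m}$, which suffices for a union bound. Let $\mathcal B$ be the set of very good graphs with $Y_\tau<1-\delta$. It remains to show that $\Prob(\mathcal B)<e^{-m/2}$.

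Suppose otherwise, and apply Lemma~\ref{lem:moments} with
\[
f(G)=\max\bigl\{1,\ \exp(m-m^{-2}\operatorname{dist}(G,\mathcal B))\bigr\}.
\]
As $\E f\ge e^{m/2}$, the reweighted graph is within distance $m^3$ of $\mathcal B$ with probability at least $1-e^{-m/2}$. Such a graph is good, so $\E_f[Z/T]\ge1-e^{-m/2}$. Hence $\E_f(Y_\tau-1)^2=O(\kappa/m^2)=o(\delta^2)$. By \eqref{eq:high}, also $\max_eY_\tau^e\le\eta$ with reweighted probability $1-o(1)$.

So there exist $G$ and $G'\in\mathcal B$ with $|G\setminus G'|\le m^3$, $Y_\tau(G)\ge1-\delta/2$, and $\max_eY^e_\tau(G)\le\eta$. Counting the 2-factors of $G$ that survive in $G'$ gives
\[
Y_\tau(G')\ge e^{-\eta m^3}(1-\delta/2-\eta m^3)>1-\delta,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $k(\tau)\le b$, and let $\hat\tau$ be obtained from $\tau$ by merging two parts that exceed $b^2$. Then $\E(Y_\tau-Y_{\hat\tau})^2\le n^{-\omega(1)}$, uniformly in $\tau$.
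\end{lemma}

\begin{proof}
Join the two cycles by one ladder with $s=b^2-2$ sites, and let $\tau'\in\{\tau,\hat\tau\}$. It suffices to show that \eqref{eq:signed} is $O(\eta^j)$ for every fixed $j$. By \eqref{eq:high}, all configurations together have weight $O(1)$. By \eqref{eq:high}, Lemma~\ref{lem:spec}, and Cauchy--Schwarz, those whose graph is not very good have weight $n^{-\omega(1)}$. Configurations with a crossed site cancel exactly, on switching the first such site. We consider only the others.

\textit{At least $j$ switchable sites.} Switching at the first $j$ of them partitions these configurations into orbits of size $2^j$. If an orbit contains a very good graph, all its graphs are good, so $T=Z$ on it. Let $B$ be the set of rails and diagonals of the $j$ sites. The graph $G^-=G\setminus B$ is constant on the orbit, and Lemma~\ref{lem:spread} gives
\[
\frac{Z(G)}{Z(G^-)}=1+\sum_{\emptyset\ne S\subseteq B}z_S\,\mathbf1[S\subseteq G],\qquad0\le z_S\le\eta^{|S|},
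\]
with coefficients $z_S$ that are constant on the orbit. Expand the $(-2)$nd power of this expression. A term that does not involve all $j$ sites cancels in the signed sum over the orbit. So that sum is $O(\eta^j)$ times the weight of the orbit.

\textit{Fewer than $j$ switchable sites.} Fix $A$, make $\phi$ the identity by symmetry, and now let $B$ consist of all $4s$ rails and diagonals. By Lemma~\ref{lem:spread}, a good graph $G$ has at most $2^{4s}\eta^{s/10}Z(G)$ 2-factors $F'$ with $|F'\cap B|\ge s/10$. Since $q(\tau')\ge n^{-O(b)}$, the corresponding configurations have weight $n^{-\omega(1)}$.

Fix any other $F'$. Among the sites with no rail or diagonal in $F'$, let $\Theta(G)$ count those with exactly one diagonal in $G$. The remaining configurations have $\Theta\ge0.9s-j\ge0.8s$. Let $\Prob_t$ be the law of $G$ conditioned on $F^A\cup F'\subseteq G$ and reweighted by $T^{-2}e^{t\Theta}$. Apply Lemma~\ref{lem:edge} to one and then to both diagonals of a site. Under $\Prob_t$, the site contributes to $\Theta$ with probability $2p(1-p)+O(t+\eta)$. This is at most $0.6$ for $0\le t\le t_0$, where $t_0>0$ is a constant. Integrating in $t$ gives $\log\E_0e^{t_0\Theta}\le0.6t_0s$. Thus $\Prob_0(\Theta\ge0.8s)\le e^{-0.2t_0s}=n^{-\omega(1)}$.
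\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} for $d>n^\alpha$]
Part (a) was noted above, and (b) is Lemma~\ref{lem:uniform}. Part (d) follows from at most $b$ applications of Lemma~\ref{lem:merge}. By \eqref{eq:var}, $\E|\Delta_\nu-\Delta^*_\nu|=O(2^{k(\nu)}m^{-1/2})$ for $\nu\in\mathcal N$. Since $\sum_{\nu\in\mathcal N}P_{2K}(\nu)\le\exp(K\sum_{i\le b^2}1/i)=b^{O(1)}$, this gives (c).
\end{proof}

\section{The cycle count and the cycle type given $G$}\label{sec:final}
\begin{theorem}\label{thm:pgf}
Let $3\le d\le n-1$. For every fixed $R$, the estimate \eqref{eq:main} holds uniformly for complex $|u|\le R$.
\end{theorem}

\begin{proof}
Take $R\ge1$ and put $Y^\flat_\tau=\sum_{\nu\in\mathcal N}\binom\tau\nu\Delta_\nu$. We claim that
\[
\sum_\tau q(\tau)R^{k(\tau)}\,\E|Y_\tau-Y_\tau^\flat|\le n^{-\omega(1)}.
\]
For $k(\tau)\le b$ we have $Y^\flat_\tau=Y(\tau^\flat)$, so Proposition~\ref{prop:main}(d) and \eqref{eq:tail} apply. For $k(\tau)>b$, use $R^{k(\tau)}\le2^{-b}(2R)^{k(\tau)}$. The resulting sum is $2^{-b}n^{O(1)}$ by Proposition~\ref{prop:main}(a),(c), \eqref{eq:expf}, and \eqref{eq:star}. This proves the claim.

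Every $\nu\in\mathcal N$ has $|\nu|\le b^3$. Write $\Gamma_0(u)=\sqrt\pi\,e^{-3(u-1)/4}/\Gamma(u/2)$. By the claim, \eqref{eq:expf}, and \eqref{eq:h}, uniformly for $|u|\le R$,
\[
n^{(1-u)/2}\sum_\tau q(\tau)u^{k(\tau)}Y_\tau
=\sum_{\nu\in\mathcal N}\bigl(\Gamma_0(u)+o(1)\bigr)P_u(\nu)\Delta_\nu+o_p(1).
\]
By Proposition~\ref{prop:main}(c) and \eqref{eq:star}, the right side is $\Gamma_0(u)W\Phi(u)+o_p(1)$, and this is uniformly $O_p(1)$. At $u=1$ we obtain
\begin{equation}\label{eq:ZT}
Z/T=W+o_p(1).
\end{equation}
Divide the two estimates, using $\log W=O_p(1)$.
\end{proof}

\begin{theorem}\label{thm:local}
Let $3\le d\le n-1$, fix $K$, and put $\Lambda=\frac12\log n$. Uniformly for $1\le k\le K\log n$, with $\rho=(k-1)/\Lambda$,
\[
\Prob(X=k\mid G)=(1+o_p(1))\,\frac{\sqrt\pi}{2\sqrt n}\,\frac{\Lambda^{k-1}}{(k-1)!}\,
\frac{e^{-3(\rho-1)/4}}{\Gamma(1+\rho/2)}\,\Phi_G(\rho).
\]
\end{theorem}

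\begin{proof}
We extract coefficients by Selberg's method \cite{S}. Write $\E[u^X\mid G]=\frac12\sqrt{\pi/n}\,ue^{\Lambda u}g(u)$, where $g(u)=\sum_sg_su^s$ is entire. By Theorem~\ref{thm:pgf} and the maximum principle,
\[
g(u)=\frac{e^{-3(u-1)/4}}{\Gamma(1+u/2)}\,\Phi_G(u)+o_p(1)
\]
uniformly for $|u|\le4K+1$. With $j=k-1$,
\[
[u^j]\,e^{\Lambda u}g(u)=\frac{\Lambda^j}{j!}\sum_sg_s\frac{(j)_s}{\Lambda^s}
=\frac{\Lambda^j}{j!}\bigl(g(\rho)+O_p(1/\Lambda)\bigr),
\]
by Cauchy's estimate for $g_s$ and the inequality $0\le j^s-(j)_s\le s^2j^{s-1}$. The error is a relative one because $\log\Phi_G(\rho)=O_p(1)$ uniformly, by Lemma~\ref{lem:limit}.
\end{proof}

\begin{corollary}\label{cor:clt}
Let $3\le d\le n-1$, and let $\gamma$ be Euler's constant. Then
\begin{align*}
\E[X\mid G]&=\tfrac12\log n+\tfrac\gamma2+\log2-\tfrac34+\sum_{i\in I}\Bigl(p_iX_i-\frac1{2i}\Bigr)+o_p(1),\\
\operatorname{Var}(X\mid G)&=\E[X\mid G]-\frac{\pi^2}8-\sum_{i\in I}p_i^2X_i+o_p(1).
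\end{align*}
Given $G$, the law of $(X-\Lambda)/\sqrt\Lambda$ tends to $N(0,1)$ in probability.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:limit}, we may take logarithms in \eqref{eq:main} on $|u-1|\le\frac12$. By Cauchy's estimate we may then differentiate at $u=1$. The first derivative of $\log\E[u^X\mid G]$ there is the mean, and the second is the variance minus the mean. Use $(\log\Gamma)'(\frac12)=-\gamma-2\log2$ and $(\log\Gamma)''(\frac12)=\pi^2/2$. Finally, taking $u=e^{it/\sqrt\Lambda}$ shows that the conditional characteristic function tends to $e^{-t^2/2}$ in probability, uniformly for bounded $t$.
\end{proof}

\begin{theorem}\label{thm:types}
Let $3\le d\le n-1$, and define $\Psi_G$ by \eqref{eq:Psi}. For every fixed $K$,
\begin{gather*}
\max_{\tau\in\mathcal T(K)}\Bigl|\frac{\Prob(\tau\mid G)}{q(\tau)}-\Psi_G(\tau)\Bigr|=o_p(1),\\
\sum_\tau\bigl|\Prob(\tau\mid G)-q(\tau)\Psi_G(\tau)\bigr|=o_p(1).
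\end{gather*}
If $d\to\infty$, both statements hold with $1$ in place of $\Psi_G$.
\end{theorem}

\begin{proof}
We have $\Prob(\tau\mid G)/q(\tau)=Y_\tau/(Z/T)$. Since $2i\mu_i=1/p_i-1$, we have $\Psi_G(\tau)=Y^*(\tau)/W$ whenever $\xi_i=X_i$ for all $i\in I$. Expanding $Y^*$ in its differences and using \eqref{eq:star} shows that $\max_{\tau\in\mathcal T(K)}Y^*(\tau)=O_p(1)$. So the first statement follows from Proposition~\ref{prop:main}(b) and \eqref{eq:ZT}.

By \eqref{eq:expf}, the mean of $c_i$ under $q$ is $O(1/i)$ for $i\le n/2$, and larger parts cannot repeat. For $K\ge1$, the types outside $\mathcal T(K)$ therefore have $q$-measure $O(1/K)+o(1)$. Proposition~\ref{prop:main}(a) and \eqref{eq:tail} now give
\[
\E\sum_{\tau\notin\mathcal T(K)}q(\tau)\bigl(Y_\tau+Y^*(\tau)\bigr)=O(1/K)+o(1).
\]
Letting $K\to\infty$ proves the second statement. If $d\to\infty$, then $W$ and $\Delta^*_\emptyset$ tend to $1$ in probability, and \eqref{eq:star} gives $\max_{\tau\in\mathcal T(K)}|Y^*(\tau)-1|=o_p(1)$.
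\end{proof}

\appendix
\section{Asymptotics of the overlap sum}\label{sec:laplace}
\begin{proof}[Proof of Lemma~\ref{lem:laplace}]
Put $x=N/n$ and $x^*=r/d$. Only $0\le x\le\min(1,r/2)$ can contribute.

\textit{The factor $B_N$.} Let
\[
\psi(x)=x\log(rx)+\tfrac12(r-2x)\log(r-2x)+\tfrac r2\log d-r\log r.
\]
By Stirling's formula, $B_N\le n^{O(1)}e^{n\psi(x)}$ always, and $B_N\sim\sqrt x\,e^{n\psi(x)}$ for $|x-x^*|\le n^{-0.49}$. We have $\psi(x^*)=\psi'(x^*)=0$ and $\psi''(x^*)=d^2/r^2$, and $\psi'''$ is bounded near $x^*$. This gives the formula for $B_N$. It also gives the required bound when $|x-x^*|\le n^{-0.49}$ and $n-n'>n^{0.03}$.

\textit{The local limit.} For a central pair, choose $z=1+O(dn^{-0.49})$ so that the law $f_jz^j/f(z)$ has mean $n'/N$. Then
\[
\Prob(\Sigma_N=n')=f(z)^Nz^{-n'}\,\Prob_z(\Sigma_N=n'),
\]
where $\Prob_z$ refers to that law. Taylor expansion gives
\[
N\log f(z)-n'\log z=-\frac{(n'-dN/r)^2}{4N/r}+O(d^3n^{-0.47})=-\frac{dy^2}4+o(1).
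\]
The tilted law has variance $(1+o(1))2/r$ and bounded third moment. It gives mass at least $cd^{-2}$ to both $2$ and $3$, so its characteristic function has modulus at most $\exp(-c'd^{-4}t^2)$ on $[-\pi,\pi]$. Fourier inversion, with the integral split at $|t|=n^{-0.4}$, yields $\Prob_z(\Sigma_N=n')\sim(4\pi N/r)^{-1/2}$, as required.

\textit{The remaining values of $N$.} For $0<z<d-1$ we have $\theta^{n-n'}\Prob(\Sigma_N=n')\le f(z)^Nz^{-n}$. So the quantity to be bounded is at most $n^{O(1)}e^{n\varphi(x)}$, where
\[
\varphi(x)=\psi(x)+\inf_{0<z<d-1}\bigl(x\log f(z)-\log z\bigr).
\]
This function is continuous, and $\varphi(x^*)=0$. For interior $x$ the infimum is attained at $z=1+t$, where $t\in(-1,r)$ is the decreasing function of $x$ given by $zf'(z)/f(z)=1/x$, that is,
\[
\frac1x-\frac dr=\frac{2t(r^2+t)}{r(r^2-t^2)}.
\]
Differentiating gives $e^{\varphi'(x)}=f(z)/(1/x-2/r)$, whence
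\[
e^{\varphi'(x)}-1=\frac{t\,\bigl(r^2+(2r+2-2/r)t+t^2\bigr)}{(r^2-t^2)(1/x-2/r)}.
\]
The denominator is positive. The quadratic in the numerator increases for $t\ge-1$, and its value at $t=-1$ is $(r-1)(r-2)(r+1)/r\ge0$. So $\varphi'$ has the sign of $t$, and $\varphi$ increases up to $x^*$ and decreases afterwards.

For $|t|\le\frac12$, the last two displays give $|x-x^*|=\Theta(|t|/r)$ and $|\varphi'(x)|\ge c|t|$. This range includes all $x$ with $|x-x^*|\le n^{-0.49}$. Hence $\varphi(x)\le-c'n^{-0.98}$ whenever $|x-x^*|\ge n^{-0.49}$, which completes the proof.
\end{proof}

\end{document}
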